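\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{openquestion}[theorem]{Open question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Corner Polyhedra Do Not Compress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Gomory [\emph{Some polyhedra related to combinatorial problems}, 1969]
  described the master corner polyhedron of a finite abelian group $G$ by means
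  of a linear system with $O(|G|^2)$ inequalities. We prove that this size is
  optimal up to an absolute constant, for every group and every right-hand
  side, even if arbitrary auxiliary variables are allowed. For corner polyhedra
  with $n$ columns in a cyclic group of order $q$, and for knapsack polytopes
  with $n$ items and capacity $q$, we prove that the dynamic programming
  formulations of size $O(nq)$ are optimal in the worst case throughout the
  range $n\le q\le n^{O(1)}$. For prime $q$, a linear program that merely
  approximates the master polyhedron within a factor $q^{o(1)}$ still needs
  $q^{2-o(1)}$ inequalities. All bounds are unconditional.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite abelian group, let $f\in G$ be nonzero, and let
$P\subseteq G$. Gomory's \emph{corner polyhedron} \cite{gom} is
\[
  R_f(P)=\conv\Bigl\{\,y\in\Z_+^P : \sum_{p\in P}y(p)\,p=f\,\Bigr\}.
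\]
It is what remains of a pure integer program when the sign constraints on the
basic variables of a simplex tableau are dropped, so its valid inequalities are
cutting planes for that program. If it is nonempty, its recession cone is
$\R_+^P$. It is a face of the \emph{master corner polyhedron} $R_f(G)$. We
write $C_q=\Z/q\Z$.

\subsection{Descriptions of corner polyhedra}

Gomory proved that
\begin{equation}\label{eq:blocker}
  R_f(G)=\{\,y\in\R_+^G:\pi\cdot y\ge1\text{ for all }\pi\in M_f(G)\,\},
\end{equation}
where $M_f(G)$, the polytope of \emph{minimal valid functions}, consists of the
functions $\pi\colon G\to\R_+$ with
\begin{equation}\label{eq:minimal}
  \pi(0)=0,\qquad \pi(x)+\pi(f-x)=1,\qquad \pi(x)+\pi(y)\ge\pi(x+y)
  \qquad(x,y\in G).
\end{equation}
The vertices of $M_f(G)$ give the nontrivial facets of $R_f(G)$. For cyclic
groups, K\"oppe and Zhou showed that all of them come from a single family of
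functions for the infinite group problem of Gomory and Johnson \cite{gj}.

\begin{theorem}[{\cite[Theorem 1.3]{kz}, rephrased}]\label{thm:kz}
  Each nontrivial facet of a corner polyhedron over a finite subgroup of
  $\R/\Z$ is the restriction of a continuous piecewise linear two-slope extreme
  function on $\R/\Z$.
\end{theorem}

Thus we know where the cyclic group cuts come from. The present paper asks how
large a linear program must be in order to capture their strength.

The \emph{extension complexity} $\xc(Q)$ of a polyhedron $Q$ is the least $r$
such that $Q$ is an affine image of the solution set of $r$ linear inequalities
and any number of equations. By \eqref{eq:minimal}, $\xc(M_f(G))\le|G|^2$. On
the primal side, send one unit of flow from $0$ to $f$ along the arcs
$g\to g+p$ ($g\in G$, $p\in P$), and let $y(p)$ be the total flow on the arcs
labeled $p$. This dynamic programming formulation gives
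\begin{equation}\label{eq:flow}
  \xc(R_f(P))\le|P|\,|G|.
\end{equation}
The quadratic system \eqref{eq:minimal} underlies the computations that treat
all group cuts at once, such as the shooting experiments of \cite{gje} and the
separation procedures of \cite{fs,dg}.

\subsection{Master problems}

Our first result is that \textbf{no master corner polyhedron has a linear
description of subquadratic size}.

\begin{theorem}[Quadratic bound for master problems]\label{thm:master}
  There are absolute constants $c,q_0>0$ such that, for every finite abelian
  group $G$ with $|G|\ge q_0$ and every nonzero $f\in G$,
  \[
    c\,|G|^2\le\xc(R_f(G))\le|G|^2
    \qquad\text{and}\qquad
    c\,|G|^2\le\xc(M_f(G))\le|G|^2 .
  \]
\end{theorem}

\subsection{Problems with few columns}

A tableau usually has far fewer columns than its group has elements. The bound
\eqref{eq:flow} remains tight in that situation. So does its counterpart for
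knapsack polytopes with $n$ items and capacity $b$, the classical formulation
of size $O(nb)$ (see \cite{ccz}).

\begin{theorem}[Optimality of dynamic programming]\label{thm:columns}
  For every integer $J\ge1$ there are $c,n_0>0$ such that the following hold
  for all $n\ge n_0$.
  \begin{enumerate}[\rm(a)]
  \item If $n\le q\le n^J$ and $f\in C_q$ is nonzero, then there is a set
    $P\subseteq C_q$ of $n$ elements with $\xc(R_f(P))\ge c\,nq$.
  \item If $n\le b\le n^J$, then there are distinct weights
    $w_1,\dots,w_n\in\{1,\dots,b\}$ such that
    \[
      \conv\{y\in\{0,1\}^n:w\cdot y\le b\}
      \quad\text{and}\quad
      \conv\{y\in\Z_+^n:w\cdot y\le b\}
    \]
    both have extension complexity at least $c\,nb$.
  \end{enumerate}
\end{theorem}

Taking $n=b$ shows that the master knapsack polytope, whose weights are
$1,\dots,b$, has extension complexity $\Theta(b^2)$. Taking $J$ large rules out
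formulations of size $n^{O(1)}b^{1-\eps}$ for knapsack polytopes, and of size
$n^{O(1)}q^{1-\eps}$ for corner polyhedra, for every $\eps>0$.

\subsection{Approximate descriptions}

The shooting experiments suggest that a small number of facets matter much more
than the rest \cite{gje}. One may therefore hope that a small linear program
retains a good part of the strength of the group relaxation. For $\alpha\ge1$,
call a polyhedron $Q$ an \emph{$\alpha$-approximation} of $R_f(G)$ if
\[
  R_f(G)\subseteq Q\subseteq\alpha^{-1}R_f(G).
\]
For every nonnegative objective, such a $Q$ gives at least a $1/\alpha$
fraction of the bound given by $R_f(G)$. In this worst-case sense the hope
fails.

\begin{theorem}[Bounds for approximations]\label{thm:approx}
  There are absolute constants $c,C,q_0>0$ such that the following hold. Let
  $q\ge q_0$ be prime, let $f\in C_q$ be nonzero, and let $Q$ be an
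  $\alpha$-approximation of $R_f(C_q)$.
  \begin{enumerate}[\rm(a)]
  \item We have $\xc(Q)\ge q^2\bigl(\alpha\exp\sqrt{\log q}\,\bigr)^{-C}$. In
    particular, $\xc(Q)\ge q^{2-o(1)}$ if $\alpha=q^{o(1)}$.
  \item If $\alpha\le cq$, then every description of $Q$ without auxiliary
    variables has at least $\exp(cq/\alpha)$ inequalities.
  \end{enumerate}
\end{theorem}

By Theorem~\ref{thm:kz}, $R_f(C_q)$ is the closure of the orthant under
two-slope cuts. Hence these bounds also measure the complexity of the two-slope
family. Part~(b) is a short counting argument, included for comparison; see
\cite{faenza} for lower bounds of this kind for knapsack polytopes.

\subsection{Earlier lower bounds}

For knapsack polytopes, Pokutta and Van Vyve \cite{pv} proved the lower bound
$2^{\Omega(\sqrt n)}$, and the recent preprint \cite{bounded} obtains
$2^{\Omega(n)}$. These results encode a hard polytope in the digits of the
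weights. In terms of the capacity they give at best $b^{\Omega(1)}$, and the
same is true when they are transferred to corner polyhedra. They do not
identify the exponent. For master polyhedra we know of no earlier lower bound
that is superlinear in the dimension $|G|$. Bounds with a sharp exponent are
known for some other polytopes, among them the low-dimensional polytopes of
Kwan, Sauermann, and Zhao \cite{ksz} and the spanning tree polytope
\cite{tree}.

For algorithms, quadratic barriers for knapsack problems were derived from the
conjectured hardness of $(\min,+)$-convolution \cite{cygan}. That problem
reduces to 3SUM, for which a truly subquadratic algorithm has now been
announced \cite{threesum}. One can optimize over $R_f(C_q)$ with $O(\log q)$
such convolutions, by repeated squaring. Theorem~\ref{thm:master} shows that
speedups of this kind have no counterpart for linear formulations.

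\subsection{Technique: Separated sets of solutions}

Let $k\ge3$, let $A_1,\dots,A_k$ be finite subsets of an abelian group $G$, and
let $\sigma\in G$. Put
\[
  \Sol=\{\,t\in A_1\times\dots\times A_k:t_1+\dots+t_k=\sigma\,\}.
\]
For $t\in\Sol$, let $y^t\in\R^{A_1}\times\dots\times\R^{A_k}$ be the vector
whose $i$th part is the unit vector of $t_i$. We call
$\Pi=\conv\{y^t:t\in\Sol\}$ the \emph{transversal polytope} of
$(A_1,\dots,A_k;\sigma)$.

\begin{definition}
  A vector $\eps\in\{0,\pm1\}^k$ is \emph{short at $i$} if $\eps_i\ne0$ and
  $\eps$ has at most $k/2$ nonzero entries. A set $S\subseteq\Sol$ is
  \emph{separated} if, for any two distinct $t,t'\in S$, there is an index $i$
  such that $\eps\cdot(t-t')\ne0$ for every $\eps$ that is short at~$i$.
\end{definition}

For $k=3$, every set of solutions is separated. Theorems~\ref{thm:master}
and~\ref{thm:columns} follow from the next result.

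\begin{theorem}[Separated set theorem]\label{thm:separated}
  For every $k\ge3$ there is $c_k>0$ with the following property. Suppose that
  $G=\Z$, or that $k=3$ and $G$ is finite. If $S\subseteq\Sol$ is separated and
  $|S|\ge2$, then $\xc(\Pi)\ge c_k|S|$.
\end{theorem}

To prove it, we map the solutions into a torus of fixed dimension by random
characters and pull back one fixed inequality from the torus. In the language
of cut-generating functions, we test a formulation against random multi-row
cuts. The inequality has slack $1$ near the origin and is tight near certain
translates of the origin. Fourier analysis shows that the image of any set of
$m$ solutions is almost invariant under one of these translations, except with
probability $O(1/m)$. It follows that each inequality of a formulation accounts
for the slack of only $O(1)$ solutions on average.

The framework is that of Yannakakis \cite{yan}, with the hyperplane separation
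bound of Fiorini as presented in \cite{roth}; for approximations see
\cite{bfps}. Our distinction between concentrated and spread-out linear forms
is in the spirit of the decompositions in \cite{kmr}. The slack matrix used for
Theorem~\ref{thm:approx}(a) is of the type introduced by Hrube\v s
\cite{hr12,hr20}; see also \cite{gjw}. The constants that we obtain are very
small, and we do not optimize them.

\begin{openquestion}
  Do semidefinite formulations of $R_f(G)$ need size $|G|^{2-o(1)}$?
\end{openquestion}

\subsection{Structure of the paper}

Section~\ref{s:prelim} contains two general lemmas. The random inequality is
constructed in section~\ref{s:construction}, and Theorem~\ref{thm:separated} is
proved in section~\ref{s:proof}. We deduce Theorems~\ref{thm:master}
and~\ref{thm:columns} in section~\ref{s:corollaries}. Section~\ref{s:approx},
which depends only on section~\ref{s:prelim}, treats approximations.

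\section{Preliminaries on extended formulations}\label{s:prelim}

Passing to a face only adds an equation, so it does not increase the extension
complexity. For a function $W$ on a finite set $S$ and $T\subseteq S$, we write
$W(T)=\sum_{t\in T}W(t)$. We put $x^+=\max\{x,0\}$. The following is the
hyperplane separation bound in the form that we need.

\begin{lemma}\label{lem:separation}
  Let $(y^t)_{t\in S}$ be finitely many points of a polyhedron $Q$. Let
  $(\Phi,W)$ be a random pair of real functions on $S$, with $W$ bounded.
  Suppose that
  \begin{enumerate}[\rm(i)]
  \item in every outcome, $\Phi\le L$, and $\Phi(t)$ is the value at $y^t$ of
    an affine function that is nonnegative on $Q$;
  \item $\E[W(T)^+]\le K$ for every fixed set $T\subseteq S$.
  \end{enumerate}
  Then $(\xc(Q)+1)\,LK\ge\sum_{t\in S}\E[W(t)\Phi(t)]$.
\end{lemma}

\begin{proof}
  Take a formulation with $r=\xc(Q)$ inequalities, and fix a preimage of each
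  $y^t$. Let $a_i(t)\ge0$ be its slack in the $i$th inequality, and let
  $a_0(t)=1$. Discard the functions $a_i$ that vanish on $S$, and scale the
  others to have maximum~$1$. By Farkas' lemma, in every outcome
  $\Phi=\sum_i\lambda_ia_i$ with $\lambda_i\ge0$. Since $\Phi\le L$, we have
  $\lambda_i\le L$. Therefore
  \[
    \sum_tW(t)\Phi(t)=\sum_i\lambda_i\int_0^1W(\{a_i>u\})\,du
    \le L\sum_i\int_0^1W(\{a_i>u\})^+\,du .
  \]
  The sets $\{a_i>u\}$ are not random. Now take expectations.
\end{proof}

Next, a standard digit encoding turns a transversal polytope over $\Z$ into an
equality knapsack polytope of any sufficiently large capacity.

\begin{lemma}\label{lem:knapsack}
  For every $k\ge3$ there is a constant $\Gamma_k$ with the following property.
  Let $A_1,\dots,A_k\subseteq\{0,\dots,N-1\}$ and $\sigma\in\Z$ be such that
  $\Sol\ne\emptyset$, and let $b\ge\Gamma_kN$ be an integer. Then there are
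  distinct integers $0<w(i,a)<b$, for $1\le i\le k$ and $a\in A_i$, such that
  the nonnegative integer solutions of $w\cdot y=b$ are exactly the vectors
  $y^t$ with $t\in\Sol$.
\end{lemma}

\begin{proof}
  Let $u=k(N+k)$ and $U=u(k+1)^k$, and choose $\Gamma_k$ so that
  $b\ge(k^2+1)U$. Define integers $w_0$ and $0\le\rho<k$ by
  \[
    b=kw_0+u\sum_{i=1}^k(k+1)^{i-1}+\sigma+\rho,
  \]
  and put $w(i,a)=w_0+u(k+1)^{i-1}+a+\rho\,\one[i=1]$. These numbers are
  distinct. We have $w_0<w(i,a)<w_0+U$ and $kw_0<b<kw_0+U$, so $w_0\ge kU$.
  Hence $k-1$ or fewer items weigh less than $b$, and $k+1$ or more items weigh
  more than $b$.

  A solution thus has exactly $k$ items, say $m_i$ of them from $A_i$. Their
  terms $a+\rho\,\one[i=1]$ add up to less than $u$, and also $\sigma+\rho<u$.
  Division by $u$ with remainder shows that these terms add up to
  $\sigma+\rho$, and that $\sum_im_i(k+1)^{i-1}=\sum_i(k+1)^{i-1}$. As
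  $0\le m_i\le k$, all $m_i$ equal $1$, and the solution is some $y^t$.
  Conversely, each $y^t$ is a solution.
\end{proof}

\section{Construction of a random valid inequality}\label{s:construction}

In this section and the next we work under the hypotheses of
Theorem~\ref{thm:separated}. After translating $A_1$, we may assume $\sigma=0$.

Let $\TT=\R/\Z$, and write $e(x)=\exp(2\pi\mathrm{i}x)$. For $x\in\TT$, let
$\|x\|$ be the distance to $0$. For a vector or matrix over $\TT$, let
$\|\cdot\|$ be the maximum over the entries. A \emph{character} is a
homomorphism $\xi\colon G\to\TT$. Random characters are drawn from the uniform
(Haar) distribution, so $\E\,e(\xi(g))=0$ for $g\ne0$. For every $g\ne0$ there
is a character with $\|\xi(g)\|\ge1/3$, namely a suitable multiple of any
character that does not vanish at $g$.

Put
\[
  \Omega=\{\gamma\in\TT^k:\gamma_1+\dots+\gamma_k=0\},\qquad
  \kappa=3^{-k},\qquad\delta=\kappa/(3k),\qquad L=k^2+1 .
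\]
Call $\gamma\in\Omega$ \emph{admissible with pivot $i$} if
$\|\eps\cdot\gamma\|\ge\kappa$ for every $\eps$ that is short at~$i$.

\begin{lemma}\label{lem:admissible}
  For any two distinct $t,t'\in S$ there is a character $\xi$ such that the
  vector $(\xi(t_j-t'_j))_{j=1}^k$ is admissible.
\end{lemma}

\begin{proof}
  The vector lies in $\Omega$ for every $\xi$. Let $i$ be the index given by
  the definition of a separated set. If $k=3$, choose $\xi$ with
  $\|\xi(t_i-t_i')\|\ge1/3$. If $G=\Z$, choose $\xi$ at random. Up to sign, at
  most $3^{k-1}$ vectors $\eps$ are short at $i$, and for each of them
  $\xi(\eps\cdot(t-t'))$ is uniform in $\TT$. So the probability of failure is
  at most $3^{k-1}\cdot2\kappa<1$.
\end{proof}

Fix finitely many admissible vectors $\gamma^\beta$, $\beta\in\mathcal B$, with
pivots $i(\beta)$, such that every admissible vector is within distance
$\delta$ of one of them. This choice depends only on~$k$. Let $d$ be a positive
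integer, to be specified later, and let $D=|\mathcal B|\,d$. Split
$\{1,\dots,D\}$ into \emph{blocks} of size $d$, one for each $\beta$. A
\emph{$\beta$-vector} is a vector $s\in\{0,\pm1\}^D$ whose support lies in
block $\beta$. We view $\Omega^D$ as the group of $D\times k$ matrices over
$\TT$ with zero row sums, and we write $s\otimes\gamma$ for the matrix with
entries $s_\ell\gamma_i$.

An \emph{$i$-label} of $x\in\TT^D$ is a pair $(\beta,s)$, where $s$ is a
$\beta$-vector and $\|x-s\gamma^\beta_i\|\le2\delta$. The label is
\emph{marked} if $i=i(\beta)$ and $s\ne0$. Define
\[
  \pi_i(x)=
  \begin{cases}
    -1&\text{if $x$ has a marked $i$-label},\\
    0&\text{if $x$ has an $i$-label, but no marked one},\\
    k&\text{if $x$ has no $i$-label}.
  \end{cases}
\]
For $\omega\in\Omega^D$ with columns $\omega_1,\dots,\omega_k$, let
\[
  \Phi_0(\omega)=1+\pi_1(\omega_1)+\dots+\pi_k(\omega_k).
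\]

\begin{lemma}\label{lem:gadget}
  For $\omega\in\Omega^D$ the following hold.
  \begin{enumerate}[\rm(i)]
  \item $0\le\Phi_0(\omega)\le L$.
  \item If $\|\omega\|\le\delta$, then $\Phi_0(\omega)=1$.
  \item If $\|\omega-s\otimes\gamma^\beta\|\le2\delta$ for a nonzero
    $\beta$-vector $s$, then $\Phi_0(\omega)=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) The upper bound is clear, and so is the lower bound if some column
  $\omega_j$ has no $j$-label. Otherwise choose a $j$-label $(\beta_j,s^j)$ for
  each column $\omega_j$, a marked one if possible. We show that at most one of
  the chosen labels is marked.

  Suppose that the label of column $i$ is marked. Put $\beta=\beta_i$, and pick
  a row $\ell$ with $s^i_\ell\ne0$. This row lies in block $\beta$, and the
  entries of $\omega$ in it add up to zero. Hence
  \[
    \Bigl\|\sum_{j:\,\beta_j=\beta}s^j_\ell\,\gamma^\beta_j\Bigr\|
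    \le2k\delta<\kappa .
  \]
  The pivot $i$ of $\gamma^\beta$ has a nonzero coefficient in this sum. By
  admissibility, $\beta_j=\beta$ for more than $k/2$ indices $j$. At most one
  $\beta$ has this property, and it determines $i=i(\beta)$.

  (ii) Every column has a label with $s=0$. A marked label would give
  $\|\gamma^\beta_{i(\beta)}\|\le3\delta<\kappa$, contrary to admissibility.

  (iii) Every column has the label $(\beta,s)$, which is marked in column
  $i(\beta)$. So $\Phi_0(\omega)\le0$, and (i) gives equality.
\end{proof}

Now choose characters $\chi_1,\dots,\chi_D$ and a matrix $\omega^0\in\Omega^D$,
uniformly and independently. For $t\in\Sol$, define
\[
  h(t)=\omega^0+\bigl(\chi_\ell(t_i)\bigr)_{\ell,i}
  \qquad\text{and}\qquad\Phi(t)=\Phi_0(h(t)).
\]
Each $h(t)$ is uniform in $\Omega^D$. Its $i$th column depends on $t$ only
through $t_i$, so $\Phi(t)$ is the value of an affine function at $y^t$. By
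Lemma~\ref{lem:gadget}(i), that function is nonnegative on~$\Pi$.

\section{Proof of Theorem~\ref{thm:separated}}\label{s:proof}

Define
\[
  \mu=(2d^2+1)^{-kD},\qquad\tau=\exp(-\delta^2d^2),\qquad
  g=k+\lceil k\log_2(kd^3)\rceil,\qquad r=2g .
\]
For fixed $k$ we have $\log(1/\mu)=O(d\log d)$ and $r=O(\log d)$. So we can fix
$d$, depending only on $k$, such that
\begin{equation}\label{eq:choice}
  \tau\le\frac{\mu}{8L}\qquad\text{and}\qquad2^d>(2d^3+1)^{kr}.
\end{equation}
On $\TT^{D\times k}$ consider the function
\[
  \psi(\omega)=\prod_{\ell,i}\cos^{2d^2}(\pi\omega_{\ell i})
  =\sum_\Lambda\hat\psi(\Lambda)\,e(\langle\Lambda,\omega\rangle).
\]
Here and below, $\Lambda$ ranges over the integer $D\times k$ matrices with
entries in $[-d^2,d^2]$. By the binomial theorem, the coefficients
$\hat\psi(\Lambda)$ are nonnegative, they add up to $1$, and
$\hat\psi(0)\ge\mu$. Each exponential has mean $0$ or $1$ on $\Omega^D$. Also
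$\cos x\le\exp(-x^2/2)$ for $|x|\le\pi/2$. Thus $0\le\psi\le1$ and
\begin{equation}\label{eq:psi}
  \E\,\psi(h(t))\ge\mu,\qquad\qquad
  \psi(\omega)\le\tau\quad\text{if }\|\omega\|>\delta .
\end{equation}

\begin{lemma}\label{lem:key}
  There is a constant $K$, depending only on $k$, such that for every set
  $T\subseteq S$ of size $m\ge1$,
  \[
    \Pr\Bigl[\,\Phi>0\text{ on }T\ \text{ and }\
    \sum_{t\in T}\psi(h(t))>\frac{\mu m}{4L}\,\Bigr]\le\frac Km .
  \]
\end{lemma}

\begin{proof}
  Let $\mathcal V=\{v\in\Z^k:\|v\|_\infty\le d^3\}$. It contains
  $s^\top\Lambda$ for every $\Lambda$ and every $\beta$-vector $s$. Put
  \[
    N_0=2^{|\mathcal V|},\qquad\eta=\frac{\mu}{32LN_0},\qquad u=m^{1/r}.
  \]
  We may assume $\sqrt m\ge16LN_0/\mu$, since smaller $m$ are covered by taking
  $K$ large.

  Call $v\in\mathcal V$ \emph{heavy} at $t\in T$ if at least $m/u$ elements
  $t'\in T$ satisfy $v\cdot t'=v\cdot t$. For $H\subseteq\mathcal V$, let the
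  \emph{class} $T_H$ consist of those $t\in T$ whose set of heavy vectors is
  exactly~$H$. There are $N_0$ classes, and they have the following properties.
  \begin{enumerate}[\rm(P1)]
  \item If $v\in H$, then $v\cdot t$ takes at most $u$ values on $T_H$.
  \item If $v\in\mathcal V\setminus H$, then at most $m^2/u$ pairs
    $(t,t')\in T_H^2$ satisfy $v\cdot t=v\cdot t'$.
  \end{enumerate}
  Fix a class with $|T_H|>\sqrt m$.

  \begin{claim}\label{cl:direction}
    There is an admissible $\gamma$ with $v\cdot\gamma=0$ for all $v\in H$.
  \end{claim}

  \begin{proof}
    Let $\langle H\rangle\subseteq\Z^k$ be the lattice generated by $H$. It has
    covolume at least $1$ in its span. A maximal linearly independent subset of
    $H$ generates a sublattice of covolume at most $(kd^3)^k$, and hence of
    index at most $(kd^3)^k$. Adjoining an element of $H$ outside the current
    sublattice at least halves the index. So $\langle H\rangle$ is generated by
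    at most $g$ elements of $H$.

    By (P1), these generators jointly take at most $u^g=\sqrt m$ values on
    $T_H$. Hence there are distinct $t,t'\in T_H$ with $v\cdot(t-t')=0$ for all
    $v\in H$. Apply Lemma~\ref{lem:admissible} to this pair.
  \end{proof}

  Fix such a $\gamma$, and fix $\beta$ with $\|\gamma-\gamma^\beta\|\le\delta$.
  These choices are not random. Define
  \[
    F(\Lambda)=\sum_{t\in T_H}e(\langle\Lambda,h(t)\rangle),
  \]
  and call $\Lambda$ \emph{large} if $|F(\Lambda)|>\eta m$.

  \begin{claim}\label{cl:period}
    Except with probability $O_k(1/m)$, there is a nonzero $\beta$-vector $s$
    such that $s^\top\Lambda\in H$ for every large $\Lambda$.
  \end{claim}

  \begin{proof}
    Consider an outcome in which there is no such $s$. We find $\beta$-vectors
    $s^1,\dots,s^r$ and large matrices $\Lambda^1,\dots,\Lambda^r$ with
    \begin{equation}\label{eq:triangular}
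      (s^j)^\top\Lambda^i=0\quad(i<j),\qquad\qquad
      (s^j)^\top\Lambda^j\notin H .
    \end{equation}
    Suppose that the first $j-1$ pairs have been found. As $s$ runs through the
    $2^d$ zero-one vectors supported in block $\beta$, the tuple
    $(s^\top\Lambda^i)_{i<j}$ takes at most $(2d^3+1)^{kr}$ values. By
    \eqref{eq:choice}, two of these vectors give the same tuple. Let $s^j$ be
    their difference. It is a nonzero $\beta$-vector, so by assumption there is
    a large $\Lambda^j$ with $(s^j)^\top\Lambda^j\notin H$.

    The number of sequences satisfying \eqref{eq:triangular} is bounded in
    terms of $k$. Fix one of them, and let $\mathcal E_j$ be the event that
    $\Lambda^1,\dots,\Lambda^j$ are all large. It suffices to show that
    $\Pr[\mathcal E_r]\le\eta^{-2r}/m$.

    Fix $j$, take a further independent random character $\xi$, and replace
    each $\chi_\ell$ by $\chi_\ell+s^j_\ell\,\xi$. This does not change the
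    distribution of $h$. By \eqref{eq:triangular}, it does not change the
    values $F(\Lambda^i)$ for $i<j$. The value $F(\Lambda^j)$ becomes
    \[
      \sum_{t\in T_H}e(\langle\Lambda^j,h(t)\rangle)\;e(\xi(v\cdot t)),
      \qquad\text{where }v=(s^j)^\top\Lambda^j\in\mathcal V\setminus H .
    \]
    For fixed $h$, the mean of its squared modulus over $\xi$ is at most
    $m^2/u$, by (P2). So by Markov's inequality the modulus exceeds $\eta m$
    with conditional probability at most $1/(\eta^2u)$. It follows that
    $\Pr[\mathcal E_j]\le\Pr[\mathcal E_{j-1}]/(\eta^2u)$. Since $u^r=m$, we
    obtain the required bound.
  \end{proof}

  Suppose now that $\Phi>0$ on $T$ and that $s$ is as in
  Claim~\ref{cl:period}. For every large $\Lambda$ we have
  $\langle\Lambda,s\otimes\gamma\rangle=(s^\top\Lambda)\cdot\gamma=0$.
  Therefore
  \[
    \sum_{t\in T_H}\bigl(\psi(h(t))-\psi(h(t)-s\otimes\gamma)\bigr)
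    =\sum_\Lambda\hat\psi(\Lambda)
    \bigl(1-e(-\langle\Lambda,s\otimes\gamma\rangle)\bigr)F(\Lambda)
    \le2\eta m .
  \]
  If some $t\in T_H$ had $\|h(t)-s\otimes\gamma\|\le\delta$, then
  Lemma~\ref{lem:gadget}(iii) would give $\Phi(t)=0$. So by \eqref{eq:psi} each
  subtracted term is at most $\tau$, and
  \[
    \sum_{t\in T_H}\psi(h(t))\le\tau|T_H|+2\eta m .
  \]

  Take a union bound over the classes of size greater than $\sqrt m$, and use
  $\psi\le1$ on the other classes. Outside an event of probability $O_k(1/m)$,
  the condition $\Phi>0$ on $T$ then implies
  \[
    \sum_{t\in T}\psi(h(t))\le\tau m+2N_0\eta m+N_0\sqrt m
    \le\Bigl(\frac18+\frac1{16}+\frac1{16}\Bigr)\frac{\mu m}{L}.
  \]
  This proves Lemma~\ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separated}]
  For $t\in S$, let
  \[
    W(t)=\psi(h(t))-\frac{\mu}{4L}-|S|\cdot\one[\Phi(t)=0].
  \]
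  We always have $W(T)\le|T|$, and $W(T)>0$ only on the event of
  Lemma~\ref{lem:key}. Hence $\E[W(T)^+]\le K$ for all $T\subseteq S$. By
  Lemma~\ref{lem:gadget}(i), (ii) and \eqref{eq:psi},
  \[
    \E[W(t)\Phi(t)]\ge(\mu-\tau)-\frac\mu4\ge\frac\mu2 .
  \]
  Lemma~\ref{lem:separation} gives $\xc(\Pi)+1\ge\mu|S|/(2LK)$. As $|S|\ge2$,
  we have $\xc(\Pi)\ge1$, so we can take $c_k=\mu/(4LK)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:master} and~\ref{thm:columns}}
\label{s:corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
  The upper bounds were noted in the introduction. For the lower bound we find
  a face of $R_f(G)$ that is a transversal polytope with $k=3$.

  For characters $\xi_1,\dots,\xi_j$, the \emph{Bohr set}
  $\{x\in G:\|\xi_i(x)\|<1/20\text{ for all }i\}$ has at least $20^{-j}|G|$
  elements. To see this, cut $\TT^j$ into $20^j$ half-open cubes and take
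  differences of elements that are mapped into the same cube.

  Choose a character $\xi$ with $\|\xi(f)\|\ge1/3$. If $|G|\ge80$, its Bohr set
  contains elements $a_1\ne0$ and $a_2\notin\{0,a_1,-a_1\}$. Put
  $a_3=f-a_1-a_2$. For the $20$ vectors $m\in\Z_+^3$ with $m_1+m_2+m_3\le3$,
  let
  \[
    g_m=m_1a_1+m_2a_2+m_3a_3-f=(m_1-m_3)a_1+(m_2-m_3)a_2+(m_3-1)f .
  \]
  If $m_3\in\{0,2\}$, then $\|\xi(g_m)\|\ge\frac13-\frac4{20}>0$. If $m_3=1$
  and $m\ne(1,1,1)$, then $g_m$ is, up to sign, one of $a_1$, $a_2$,
  $a_1\pm a_2$. So $g_m\ne0$ for the $18$ vectors $m$ other than $(1,1,1)$ and
  $(0,0,3)$. The elements $a_1-a_2$, $a_3-a_1$, $a_3-a_2$ are nonzero as well;
  for the last two, apply $\xi$.

  For each of these $21$ elements choose a character whose value on it has norm
  at least $1/3$, and let $B=-B$ be the Bohr set of these characters. Then
  $|B|\ge20^{-21}|G|$, and none of the $21$ elements is a sum of at most six
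  elements of $B$. Put
  \[
    A_1=a_1+B,\qquad A_2=a_2+B,\qquad A_3=a_3+B+B,\qquad
    P=A_1\cup A_2\cup A_3 .
  \]
  The sets $A_i$ are disjoint. Consider a representation of $f$ as a sum of at
  most three elements of $P$, with $m_i$ of them in $A_i$. Then $g_m$ is a sum
  of at most six elements of $B$, so $m=(1,1,1)$ or $m=(0,0,3)$. Thus
  $\sum_{p\in P}y(p)\ge3$ is valid for $R_f(P)$. On the face that it defines,
  $\sum_{p\in A_3}y(p)\ge1$ is valid, and it defines the transversal polytope
  of $(A_1,A_2,A_3;f)$ as a face.

  Here $|\Sol|=|B|^2$, because every pair in $A_1\times A_2$ extends to a
  solution. Theorem~\ref{thm:separated} gives
  $\xc(R_f(G))\ge20^{-42}c_3\,|G|^2$.

  Finally, take a formulation of $M_f(G)$ with $r$ inequalities. By linear
  programming duality, the condition $\min\{\pi\cdot y:\pi\in M_f(G)\}\ge1$ is
  expressed by a linear system in $y$ and the dual multipliers that has $r+1$
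  inequalities. By \eqref{eq:blocker}, $\xc(R_f(G))\le r+1+|G|$. This gives the
  lower bound for $M_f(G)$ when $|G|$ is large.
\end{proof}

For Theorem~\ref{thm:columns} we need large separated sets built from few
numbers.

\begin{lemma}\label{lem:random}
  Let $j\ge1$ and $k=2j+1$. Let $\nu$ be an integer and $p$ a prime with
  $\nu\le p\le\nu^j$. Then there are sets
  $A_1,\dots,A_k\subseteq\{0,\dots,p-1\}$ of size at most $\nu$, an integer
  $\sigma$, and a separated set $S\subseteq\Sol$ over $\Z$ with
  $|S|\ge\nu p/(4k\cdot18^k)$.
\end{lemma}

\begin{proof}
  Choose independent uniform elements $a(i,x)\in\F_p$ for $1\le i\le k$ and
  $1\le x\le\nu$. For $v\in\{1,\dots,\nu\}^k$, put $t(v)=(a(i,v_i))_{i=1}^k$.
  Select each $v$ independently with probability
  $\theta=p^2/(2\cdot18^k\nu^{2j})\le1$. Call $v$ \emph{active} if it is
  selected and the entries of $t(v)$ add up to $0$. The expected number of
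  active vectors is
  \[
    N=\theta\nu^k/p=\nu p/(2\cdot18^k).
  \]
  Call an ordered pair of distinct active vectors $v,v'$ \emph{bad} if, for
  every $i$, the difference $z=t(v)-t(v')$ satisfies $\eps\cdot z=0$ in $\F_p$
  for some $\eps$ that is short at $i$.

  Fix $v\ne v'$, and let $U=\{i:v_i\ne v_i'\}$. Then $z$ vanishes outside $U$,
  and its restriction $z_U$ is uniform in $\F_p^U$ and independent of $t(v)$.
  Let $\rho=\lceil|U|/j\rceil\in\{1,2,3\}$. We claim that if the pair is bad,
  then $z_U$ satisfies $\rho$ linearly independent equations with coefficients
  in $\{0,\pm1\}$, the first of which is $\sum_{i\in U}z_i=0$. If $\rho\ge2$,
  add an equation $\eps\cdot z=0$ with $\eps$ short at an index of $U$. If
  $\rho=3$, add also an equation $\eps'\cdot z=0$ with $\eps'$ short at an
  index outside the support of $\eps$. Short vectors have at most $j$ nonzero
  entries, so some index of $U$ occurs in none of the added equations. The
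  system is therefore triangular, which proves the claim.

  There are at most $9^k$ choices for the added equations. So the pair is bad
  with probability at most $\theta^2p^{-1}9^kp^{-\rho}$. Given $v$ and $U$,
  there are at most $\nu^{|U|}$ choices of $v'$. Since $\nu\le p\le\nu^j$, we
  have $\nu^{|U|}p^{-\rho}\le\nu^{2j}/p^2$ for each of the three values of
  $\rho$. Hence the expected number of bad pairs is at most
  \[
    \nu^k\cdot2^k\cdot\theta^2p^{-1}9^k\cdot\nu^{2j}/p^2=N/2 .
  \]
  In some outcome, at least $N/2$ active vectors remain after we delete one
  member of each bad pair. Their tuples $t(v)$ are distinct, since $z=0$ makes
  a pair bad. Represent $\F_p$ by $\{0,\dots,p-1\}$, and let
  $A_i=\{a(i,x):1\le x\le\nu\}$. The integer sum of each remaining tuple lies
  in $\{0,p,\dots,(k-1)p\}$. Let $\sigma$ be the most frequent sum, and let $S$
  consist of the remaining tuples with this sum. An integer that is nonzero
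  modulo $p$ is nonzero, so $S$ is separated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:columns}]
  Let $b$ be any integer with $n/2\le b\le n^J$, where $n$ is large. Put
  $j=J+1$ and $k=2j+1$. Choose a prime $p$ between $b/(3\Gamma_k)$ and
  $b/\Gamma_k$, and let $\nu=\min\{\lfloor n/k\rfloor,p\}$. Then
  $\nu\le p\le\nu^j$ and $\nu p=\Omega_J(nb)$. By Lemma~\ref{lem:random},
  Theorem~\ref{thm:separated}, and Lemma~\ref{lem:knapsack}, there is a vector
  $w$ of at most $n$ distinct weights in $\{1,\dots,b-1\}$ such that
  \[
    \Pi=\conv\{y\ge0\text{ integer}:w\cdot y=b\}
    \qquad\text{has}\qquad\xc(\Pi)=\Omega_J(nb),
  \]
  and all integer points of $\Pi$ are zero-one vectors.

  The polytope $\Pi$ is a face of both knapsack polytopes with weights $w$ and
  capacity $b$. It remains a face when further items are added. This proves~(b).

  For (a), represent $f$ by an integer between $1$ and $q-1$, and let
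  $b=q-\gcd(f,q)\ge q/2$. The elements $b$ and $f$ have the same order in
  $C_q$, so an automorphism takes one to the other. We may thus assume $f=b$.
  Let $P$ be the set of weights. Every $y\in\Z_+^P$ with
  $w\cdot y\equiv b\pmod q$ satisfies $w\cdot y\ge b$. So $\Pi$ is a face of
  $R_f(P)$, and it remains a face when $P$ is enlarged to $n$ elements.
\end{proof}

\section{Proof of Theorem~\ref{thm:approx}}\label{s:approx}

A valid inequality that has been relaxed by a factor $\alpha>1$ is tight at no
solution, so the argument of section~\ref{s:proof} does not apply. We replace
Lemma~\ref{lem:gadget} by a pseudorandom set without zero-sum triples. Placing
sum-free sets on the lines of a quadratic cone is an idea of Kopparty
\cite{kopparty}, in his variant of Alon's triangle-free graphs \cite{alon}. We
choose the sets on the lines at random.

\begin{lemma}\label{lem:cone}
  For every sufficiently large prime $M$ there are a vector space $E$ of
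  dimension $45$ over $\F_M$ and sets $\emptyset\ne X\subseteq Z\subseteq E$
  with the following properties.
  \begin{enumerate}[\rm(i)]
  \item There are no $x,y,z\in X$ with $x+y+z=0$.
  \item $Z$ is closed under scalar multiplication, and $|Z|=M^{-15}|E|$.
  \item For nonzero $a,a'\in\F_M$ and $w\in E\setminus Z$, at least
    $(1-M^{-4})|X|^2/|E|$ pairs $(x,y)\in X^2$ satisfy $ax+a'y=w$.
  \item Every affine hyperplane of $E$ contains at least $3|X|/(4M)$ points
    of~$X$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $N=M^{15}$, $E=\F_N^3$, and $Z=\{w\in E:w_2^2=w_1w_3\}$. The cone $Z$ is
  the union of $N+1$ one-dimensional $\F_N$-subspaces, which we call lines.
  They are the points of a nondegenerate conic, so any three of them are
  linearly independent. We have $|Z|=N^2$, which gives (ii). Let
  \[
    I=\bigl\{u\in\F_N:\Tr u\in\{1,\dots,\lfloor(M-1)/3\rfloor\}\bigr\},
    \qquad\rho=|I|/(N-1)\ge1/4,
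  \]
  where $\Tr$ is the trace to $\F_M$. Choose independently a uniform nonzero
  vector $v_\ell$ on each line $\ell$, and put $X=\bigcup_\ell Iv_\ell$. Each
  nonzero point of $Z$ lies in $X$ with probability $\rho$, and always
  $|X|=\rho(N^2-1)$.

  Three nonzero points of $Z$ with sum zero lie on a common line. The traces of
  three elements of $I$ have a nonzero sum. This proves (i).

  Let $w\notin Z$. The projective point of $w$ lies on at most two tangents of
  the conic. So there are between $(N-1)/2$ and $(N+1)/2$ disjoint pairs of
  lines $\{\ell,\ell'\}$ such that $w$ is the sum of a nonzero point of $\ell$
  and a nonzero point of $\ell'$. Each pair contributes $0$, $1$, or $2$
  solutions $(x,y)\in X^2$ of $ax+a'y=w$, with mean $2\rho^2$, and the
  contributions are independent. By Hoeffding's inequality, the number of
  solutions is at least
  \[
    \rho^2(N-1)-N^{2/3}\ge(1-M^{-4})\rho^2N\ge(1-M^{-4})|X|^2/|E|,
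  \]
  except with probability $\exp(-N^{4/3}/(N+1))$. A union bound over $a,a',w$
  shows that some outcome satisfies (iii).

  Fix that outcome, and let $x,y$ be independent and uniform in $X$. By (ii)
  and (iii), the distribution of $x+y$ has total variation distance at most
  $2M^{-4}$ from the uniform one. Thus $|\E\,e(\lambda(x)/M)|^2\le4M^{-4}$ for
  every nonzero linear form $\lambda\colon E\to\F_M$. Fourier inversion on
  $\F_M$ shows that $\lambda(x)$ takes each value with probability at least
  $(1-2/M)/M$. This proves (iv).
\end{proof}

Let $\Omega_E=\{(x,y,z)\in E^3:x+y+z=0\}$. A \emph{direction} is a nonzero
$\theta\in\F_M^2$, taken up to scalar multiples. There are $M+1$ directions.
For a direction $\theta$ and a nonzero linear form $\lambda$ on $E$, define
subgroups of $\Omega_E$ by
\[
  K_\theta=\{\theta_1x+\theta_2y=0\},\qquad
  K^\lambda=\{\lambda(x)=\lambda(y)=0\}.
\]
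Call a triple in $\Omega_E$ \emph{generic} if $\theta_1x+\theta_2y\notin Z$ for
all directions $\theta$. The three entries of a generic triple lie outside $X$.
Let $o(x,y,z)$ be the number of entries outside $X$, let
$\varphi=(|E|/|X|)\,\one_X$, and put
\[
  W_0(x,y,z)=\one[(x,y,z)\text{ is generic}]
  -\varphi(x)\varphi(y)-\varphi(x)\varphi(z)-\varphi(y)\varphi(z)-\frac2M .
\]

\begin{lemma}\label{lem:weights}
  \begin{enumerate}[\rm(i)]
  \item If $7/M\le\eps\le1$, then the mean of $W_0\cdot(o-\eps)$ on $\Omega_E$
    is at least $\eps$.
  \item The mean of $W_0$ on each coset of each $K_\theta$ and each $K^\lambda$
    is at most $-1/M$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) The fraction of triples that are not generic is at most
  $(M+1)M^{-15}\le1/(3M)$. So the first term of $W_0$ contributes at least
  $3-\eps-1/M$. Each of the three products has mean $1$. By
  Lemma~\ref{lem:cone}(i), it is supported on triples with $o=1$. So the
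  products contribute $-3(1-\eps)$. The last term contributes at least $-6/M$.
  The total is at least $2\eps-7/M\ge\eps$.

  (ii) Consider the coset $\theta_1x+\theta_2y=w$. If $w\in Z$, it contains no
  generic triple, and the bound is clear. Let $w\notin Z$. The form
  $\theta_1x+\theta_2y$ is proportional to at most one of $x$, $y$, and
  $z=-x-y$. Hence it is a combination of two of these with nonzero
  coefficients. By Lemma~\ref{lem:cone}(iii), the corresponding product has
  mean at least $1-M^{-4}$ on the coset. So $W_0$ has mean at most
  $M^{-4}-2/M$.

  On a coset of $K^\lambda$, any two entries are independent and uniform on
  affine hyperplanes. By Lemma~\ref{lem:cone}(iv), each product has mean at
  least $9/16$. So $W_0$ has mean at most $-2/M$.
\end{proof}

Let $V$ be a finite vector space over $\F_M$. Choose an $\F_M$-linear map
$g\colon V\to E$ and an element $\omega^0\in\Omega_E$, uniformly and
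independently. For $t\in V^3$ with $t_1+t_2+t_3=0$, we now put
\[
  h(t)=\omega^0+(gt_1,gt_2,gt_3),\qquad W(t)=W_0(h(t)).
\]
Each $h(t)$ is uniform in $\Omega_E$.

\begin{lemma}\label{lem:rectangle}
  Every set $T$ of zero-sum triples in $V^3$ satisfies
  \[
    \E[W(T)^+]\le M^{O(1)}(1+\log_2|V|).
  \]
\end{lemma}

\begin{proof}
  A \emph{$\theta$-fiber} is a level set of $\theta_1t_1+\theta_2t_2$ on the
  zero-sum triples. It has $|V|$ elements, and two fibers of different
  directions share exactly one triple.

  We cut $T$ into pieces as follows. Let $\Delta$ be the largest number of
  remaining triples on a fiber, attained in direction $\theta$. Remove, as one
  piece, the remaining triples of all $\theta$-fibers that contain more than
  $\Delta/2$ of them. Repeat until nothing remains. Each step at least halves
  the maximum in its direction, so there are at most $(M+1)(1+\log_2|V|)$
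  pieces. It suffices to show $\E[W(T')^+]\le M^{O(1)}$ for each piece~$T'$.

  Let $m=|T'|$, and let $\Delta_\theta$ be the largest number of triples of
  $T'$ on a $\theta$-fiber. In the direction used to define it, $T'$ meets at
  most $2m/\Delta$ fibers, each in at most $\Delta$ triples. In every other
  direction, therefore, $\Delta_\theta\le\min\{\Delta,2m/\Delta\}$. Hence
  \begin{equation}\label{eq:degrees}
    \Delta_\theta\Delta_{\theta'}\le2m
    \qquad\text{for distinct directions }\theta,\theta'.
  \end{equation}

  A \emph{frequency} is a pair $(\lambda_1,\lambda_2)$ of linear forms on $E$.
  It indexes the exponential $e((\lambda_1(x)+\lambda_2(y))/M)$ on $\Omega_E$.
  Put $\eta=1/(M|E|^2\|W_0\|_\infty)$, so that $1\le1/\eta\le M^{O(1)}$. Call
  the frequency \emph{large} if
  \[
    F(\lambda_1,\lambda_2)
    =\sum_{t\in T'}e\bigl((\lambda_1(gt_1)+\lambda_2(gt_2))/M\bigr)
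  \]
  has modulus greater than $\eta m$.

  Linearly independent forms on $E$, composed with $g$, give independent
  uniform forms on $V$. So if $\lambda_1,\lambda_2$ are linearly independent,
  then $\E|F|^2=m$, and the frequency is large with probability at most
  $1/(\eta^2m)$. Every other nonzero frequency has the form
  $(\theta_1\lambda,\theta_2\lambda)$. Its value $F$ depends only on
  $\lambda\circ g$ and satisfies $\E|F|^2\le m\Delta_\theta$. So it is large
  with probability at most $\Delta_\theta/(\eta^2m)$. Consider two such
  frequencies with distinct directions and linearly independent forms
  $\lambda,\lambda'$. By independence and \eqref{eq:degrees}, both are large
  with probability at most $2/(\eta^4m)$.

  Thus, outside an event of probability at most $3|E|^4/(\eta^4m)$, every large
  nonzero frequency has the form $(\theta_1\lambda,\theta_2\lambda)$, and any
  two of them have the same direction or proportional forms. A set of cells of
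  a table, any two of which share a row or a column, lies in a single row or
  column. So all large frequencies vanish on a common subgroup $K_\theta$ or
  $K^\lambda$.

  Let $\overline W$ be obtained by averaging $W_0$ over the cosets of this
  subgroup. By Lemma~\ref{lem:weights}(ii), $\overline W\le-1/M$. The Fourier
  expansion of $W_0-\overline W$ consists of those terms of $W_0$ whose
  frequencies do not vanish on the subgroup. There are at most $|E|^2$ of them,
  none is large, and their coefficients have modulus at most $\|W_0\|_\infty$.
  Therefore
  \[
    W(T')\le-m/M+|E|^2\,\|W_0\|_\infty\,\eta m=0 .
  \]
  On the exceptional event we use $W(T')\le m$. This gives
  $\E[W(T')^+]\le3|E|^4/\eta^4\le M^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(a)]
  Choose a prime $M$ between $14\alpha\exp\sqrt{\log q}$ and three times this
  number. It suffices to prove $\xc(Q)\ge q^2/M^{O(1)}$. Note that
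  $\xc(Q)\ge1$, because $Q$ is not an affine space.

  Let $b=\lfloor q/(6\alpha)\rfloor$. If $b<3\Gamma_3M$, then $q\le M^{O(1)}$
  and we are done. Otherwise let $n\ge1$ be maximal with $\Gamma_3(3M)^n\le b$,
  and let $V=\F_M^n$. We have $n\le\log q/\log M\le\sqrt{\log q}$, so
  $3^n\le M^2$. By maximality, $|V|\ge q/M^{O(1)}$.

  For $x\in V$, let $\iota(x)$ be the integer whose digits in base $3M$ are the
  coordinates of $x$, taken in $\{0,\dots,M-1\}$. No carries occur when three
  such integers are added. So $t\in V^3$ has sum zero if and only if all digits
  of $\iota(t_1)+\iota(t_2)+\iota(t_3)$ lie in $\{0,M,2M\}$. Let $\sigma$ be
  the most frequent value of this integer among the zero-sum triples, and let
  $S$ be the set of all $t\in V^3$ that attain it. Then $S$ consists of
  zero-sum triples, and $|S|\ge|V|^2/3^n\ge q^2/M^{O(1)}$.

  Apply Lemma~\ref{lem:knapsack} with $A_1=A_2=A_3=\iota(V)$. We obtain
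  distinct weights $w(i,x)$ for $1\le i\le3$ and $x\in V$, which we regard as
  elements of $C_q$. Since $q$ is prime, we may assume $f=b$ after an
  automorphism. The vectors $y^t$, $t\in S$, extended by zeros, lie in
  $R_f(C_q)\subseteq Q$. Every other solution of the group equation that is
  supported on the weights satisfies $w\cdot y\ge q+b$. It therefore has more
  than $q/b\ge6\alpha$ terms.

  Given $g$ and $\omega^0$, define $\pi\colon C_q\to\R_+$ by
  \[
    \pi(w(i,x))=\frac1{6\alpha}+\one[\omega^0_i+gx\notin X],
  \]
  and by $\pi=1$ on all other elements. By Lemma~\ref{lem:cone}(i), we have
  $\pi\cdot y^t\ge1$ for $t\in S$. By the previous paragraph, $\pi\cdot y\ge1$
  for all other solutions too. So $\pi\cdot y-1/\alpha$ is nonnegative on
  $Q\subseteq\alpha^{-1}R_f(C_q)$. Its value at $y^t$ is
  \[
    \Phi(t)=o(h(t))-\eps\le3,\qquad\text{where }
    \eps=\frac1{2\alpha}\ge\frac7M .
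  \]
  By Lemma~\ref{lem:weights}(i), $\E[W(t)\Phi(t)]\ge\eps$. Since
  $\log|V|\le\log q\le M^2$, Lemmas~\ref{lem:separation}
  and~\ref{lem:rectangle} give
  \[
    2\xc(Q)\ge\xc(Q)+1\ge\eps|S|/M^{O(1)}\ge q^2/M^{O(1)}.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(b)]
  Let $b$ be the largest odd integer not exceeding $q/(6\alpha)$. It is large
  if $c$ is small. Again we may assume $f=b$. There are $N\ge b/7$ pairs of
  integers $\{p,b-p\}$ with $b/3<p<b/2$. Let $Y$ contain one element of each
  pair, chosen uniformly and independently.

  No sum of elements of $Y$ equals $b$ in $\Z$. So every solution of the group
  equation supported on $Y$ has at least $q/b\ge6\alpha$ terms. Hence the point
  $(5/N)\one_Y$ lies outside $\alpha^{-1}R_f(C_q)$, and it violates one of the
  inequalities describing $Q$.

  An inequality that is valid for $R_f(C_q)$ and is violated by a nonnegative
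  point can be written as $\pi\cdot y\ge1$ with $\pi\ge0$. Fix such an
  inequality. Since $\pi(p)+\pi(b-p)\ge1$, we can fix in each pair an element
  on which $\pi\ge1/2$. If $(5/N)\one_Y$ violates the inequality, then $Y$
  contains fewer than $2N/5$ of these elements. By Hoeffding's inequality, this
  has probability at most $\exp(-N/50)$. So the description has at least
  $\exp(N/50)\ge\exp(cq/\alpha)$ inequalities.
\end{proof}

\end{document}
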